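\documentclass[12pt]{amsart}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry,amssymb,amsmath,amsthm,ytableau}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\BB{\mathbb{B}}
\def\tB{\widetilde{\mathbb{B}}}
\def\QQ{\mathcal{Q}}
\def\fS{{\mathfrak S}}
\def\fs{{\mathfrak s}}
\def\KK{{\mathcal K}}
\def\VV{{\mathcal V}}
\def\dd{\mathsf{d}}
\def\sym{\operatorname{\mathsf{Sym}}}
\def\Nsym{\operatorname{\mathsf{NSym}}}
\def\Qsym{\operatorname{\mathsf{QSym}}}
\def\inv{\operatorname{inv}}
\def\st{\operatorname{st}}
\def\ev{\operatorname{ev}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
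\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[Positivity of non-commutative Hall-Littlewood functions]{Immaculate positivity of the non-commutative Hall-Littlewood functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Berg, Bergeron, Saliola, Serrano and Zabrocki that their non-commutative Hall-Littlewood function $\QQ'_\lambda$, for $\lambda$ a partition, is a generating function of immaculate tableaux. The statistic is explicit, and it also expands the product of any immaculate function with $\QQ'_\lambda$. We then find all compositions $\alpha$ for which right multiplication by $\QQ'_\alpha$ preserves immaculate positivity. They are those with no subsequence $(c,d)$ where $d\geq c+2$, and no subsequence $(c,c,c,c+1,c+1)$.
\end{abstract}

\maketitle
\tableofcontents

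\section{Introduction - How positive is the lift?}

The algebra $\Nsym$ of non-commutative symmetric functions projects onto the algebra $\sym$ of symmetric functions. Berg, Bergeron, Saliola, Serrano and Zabrocki \cite{BBSSZ} lifted two classical bases along this projection. The Schur functions lift to the immaculate functions $\fS_\alpha$, and the Hall-Littlewood functions $Q'_\lambda$ lift to a basis $\QQ'_\alpha$ which equals $\fS_\alpha$ at $q=0$ and the complete basis $H_\alpha$ at $q=1$. They proved a positive right Pieri rule for the immaculate basis. In analogy with the charge formula of Lascoux and Sch\"utzenberger \cite{LS}, they conjectured \cite[Conjecture 4.16]{BBSSZ} that for every partition $\lambda$
\begin{equation}\label{eq:conj}
\QQ'_\lambda=\sum_T q^{\st(T)}\,\fS_{\operatorname{shape}(T)},
\end{equation}
where $T$ runs over the immaculate tableaux of content $\lambda$ and $\st$ is an unknown statistic. They checked this for $|\lambda|\leq 11$.

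Our first goal is to prove this conjecture in a stronger form. We define a statistic (Definition \ref{def:st}) and show that it expands $\fS_\gamma\QQ'_\lambda$ for every composition $\gamma$ (Theorem \ref{thm:product}). This one formula gives \eqref{eq:conj} when $\gamma$ is empty, the right Pieri rule when $\lambda$ has one part, and the immaculate Littlewood-Richardson rule when $q=0$. The main tool is a recursion without signs for the coproduct of $\QQ'_\alpha$ (Proposition \ref{prop:rec}).

Our second goal is to replace the hypothesis that $\lambda$ is a partition by the exact one. We prove that $\fS_\gamma\QQ'_\alpha$ is immaculate positive for all $\gamma$ if and only if $\alpha$ has no subsequence of either of the forms
\[ (c,d)\ \text{ with } d\geq c+2, \qquad\qquad (c,c,c,c+1,c+1) \]
(Theorem \ref{thm:class}). The same condition characterizes the $\alpha$ for which $\QQ'_\alpha$ is positive and remains so when large parts are put in front of $\alpha$. The first pattern is familiar from Broer's work \cite{Broer} on Kostka-Foulkes polynomials of non-dominant weight. The second is invisible in $\sym$. The positive half of this theorem uses results of Blasiak, Morse, Pun and Summers \cite{BMPS} on $k$-Schur functions. For a single function $\QQ'_\alpha$ we obtain a necessary condition and a sufficient condition (Corollary \ref{cor:single}). They agree for at most five parts, and we do not close the gap between them in general.

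The closest earlier results concern $q=0$. The Littlewood-Richardson rule for $\fS_\gamma\fS_\lambda$ with $\lambda$ a partition is proved in \cite{BBSSZ2}, and its coefficients are studied further by Li \cite{Li}. Bergeron, S\'anchez-Ortega and Zabrocki \cite{BSZ} found the signed rule for $H_m\fS_\alpha$. We also enlarge the known positive range at $q=0$ (Proposition \ref{prop:q0}). We know of no earlier proof of \eqref{eq:conj}. The recent Hall-Littlewood functions of Cho and Jin \cite{CJ} belong to a different algebra, the symmetric functions in non-commuting variables.

Our statistic comes from a refinement of the formula for $Q'_\lambda(X+1)$ found in Lascoux's paper \cite{Las}. It is in the spirit of the statistics of Butler \cite{But} and of Haglund, Haiman and Loehr \cite{HHL} for the monomial expansion of $Q'_\lambda$.

\section{Background}

We work over $\ZZ[q]$ and write $\qb{a}{j}$ for the Gaussian binomial coefficient. An expansion is \emph{positive} if its coefficients lie in $\NN[q]$.

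\subsection{Compositions and combinatorics}

A composition is a tuple of positive integers. For integer tuples we write $|\alpha|$ for the sum, $\ell(\alpha)$ for the length, $[\alpha,\beta]$ for concatenation, $\alpha^+$ for the weakly decreasing rearrangement, and $\epsilon_i$ for a unit vector. Inequalities between tuples are entrywise. An \emph{inversion} of $\alpha$ is a pair $i<j$ with $\alpha_i<\alpha_j$, and $\inv(\alpha)$ counts them. An inversion is a \emph{jump} if $\alpha_j\geq\alpha_i+2$.

Diagrams of compositions are left justified, with the first row on top. If the diagram of $\zeta$ contains that of $\gamma$, an \emph{immaculate tableau} of shape $\zeta/\gamma$ fills the cells of $\zeta$ outside $\gamma$ with positive integers so that the rows weakly increase and the first column strictly increases. We call $\zeta=\operatorname{shape}(T)$ the outer shape and $\gamma$ the inner shape. The \emph{content} of $T$ lists the multiplicities of $1,2,\dots$ in $T$. Note that each row is determined by its content.

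\subsection{Hall-Littlewood functions and creation operators}

We use the notation of \cite{Mac} for $\sym$. The operator $f^\perp$ is adjoint to multiplication by $f$ for the Hall scalar product, and $h_m=0$ for $m<0$. Put $a_k=\sum_{i+j=k}(-1)^iq^je_ih_j$. Jing's operators \cite{Jing}, written $\widetilde{\bf B}_m$ in \cite{BBSSZ}, are
\[ J_m=\sum_{k\geq0}h_{m+k}\,a_k^\perp\qquad(m\in\ZZ). \]
For $\alpha\in\ZZ^n$ let $J_\alpha=J_{\alpha_1}\cdots J_{\alpha_n}$ and $Q'_\alpha=J_\alpha1$. Trailing zeros do not change $Q'_\alpha$. At $q=0$ it is the Jacobi-Trudi determinant $s_\alpha$.

The coproduct of $h_m$ gives $f^\perp J_m=\sum_jJ_{m-j}(h_j^\perp f)^\perp$ for $f\in\sym$. In particular,
\begin{equation}\label{eq:hJ}
h_k^\perp J_m=\sum_{j=0}^kJ_{m-j}h_{k-j}^\perp=J_mh_k^\perp+h_{k-1}^\perp J_{m-1}.
\end{equation}
We also need Jing's commutation relation (see \cite{Jing,SZ})
\begin{equation}\label{eq:jing}
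J_mJ_n-qJ_{m+1}J_{n-1}=qJ_nJ_m-J_{n-1}J_{m+1}.
\end{equation}
For $n=m+1$ it says that $J_mJ_{m+1}=qJ_{m+1}J_m$. Hence
\begin{equation}\label{eq:sort}
J_\alpha=q^{\inv(\alpha)}J_{\alpha^+}\qquad\text{if $\alpha$ has no jump.}
\end{equation}

\subsection{Non-commutative symmetric functions}

The algebra $\Nsym$ is freely generated by $H_1,H_2,\dots$, with $H_0=1$ and $H_m=0$ for $m<0$. Its coproduct is $\Delta H_m=\sum_jH_{m-j}\otimes H_j$, and $\chi:\Nsym\to\sym$ is the algebra map sending $H_m$ to $h_m$. We will work with the algebra map
\[ \Phi=(\chi\otimes1)\Delta:\Nsym\longrightarrow\sym\otimes\Nsym. \]
Since $\sym$ lies in the dual algebra $\Qsym$, each $f\in\sym$ gives an operator $f^\perp$ on $\Nsym$. Explicitly, $f^\perp=(\langle f,\cdot\rangle\otimes1)\Phi$. The series $\Gamma(y)=\sum_ky^kh_k^\perp$ is the algebra automorphism sending $H_m$ to $\sum_jy^jH_{m-j}$, and its inverse is $\sum_k(-y)^ke_k^\perp$. Comparing the images of the generators $H_m$ under $\Gamma(y)$ and $\Phi$ shows that
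\begin{equation}\label{eq:Phi}
\Phi f^\perp=(f^\perp\otimes1)\Phi=(1\otimes f^\perp)\Phi\qquad(f\in\sym).
\end{equation}

The creation operators of \cite{BBSSZ} are
\[ \BB_m=\sum_{i\geq0}(-1)^iH_{m+i}e_i^\perp,\qquad
\tB_m=\sum_{i\geq0}q^i\BB_{m+i}h_i^\perp=\sum_{k\geq0}H_{m+k}a_k^\perp. \]
They define $\fS_\alpha=\BB_{\alpha_1}\cdots\BB_{\alpha_n}1$ and $\QQ'_\alpha=\tB_{\alpha_1}\cdots\tB_{\alpha_n}1$. The $\fS_\alpha$ indexed by compositions form the immaculate basis of $\Nsym$. An element of $\Nsym$ is called \emph{positive} if its expansion in this basis is. As in $\sym$, we have
\begin{equation}\label{eq:fB}
f^\perp\tB_m=\sum_{j\geq0}\tB_{m-j}(h_j^\perp f)^\perp\qquad(f\in\sym).
\end{equation}

\subsection{The $k$-Schur functions}

This subsection is used only in Section \ref{sec:comp}. Let $k\geq1$, let $\mu$ be a partition with $\ell$ parts, all at most $k$, and let $\gamma\in\ZZ^\ell$. Define
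\begin{equation}\label{eq:kschur}
\fs^{(k)}(\mu;\gamma)=\prod_{\substack{1\leq i<j\leq\ell\\ j\leq i+k-\mu_i}}(1-qR_{ij})\;J_\gamma1,
\end{equation}
where $R_{ij}$ adds $\epsilon_i-\epsilon_j$ to the subscript of $J$. The $k$-Schur function is $\fs^{(k)}_\mu=\fs^{(k)}(\mu;\mu)$; see \cite[Definition 2.2 and Proposition 4.7]{BMPS}. Let $\KK_k$ be the $\NN[q]$-span of the $\fs^{(k)}_\mu$. It contains $1$.

\begin{Theorem}[{\cite[Theorems 2.3, 2.6, 2.7 and 9.2]{BMPS}}]\label{thm:BMPS}
Each $h_d^\perp$ preserves $\KK_k$. We have $\KK_k\subseteq\KK_{k+1}$, and every element of $\KK_k$ is Schur positive. For nonempty $\mu$, the function $\fs^{(k)}(\mu;\mu-\epsilon_1)$ lies in $\KK_k$.
\end{Theorem}

\section{A product rule for the Hall-Littlewood basis}

\subsection{Products and the coproduct}

For a composition $\alpha$, define symmetric functions $\Theta_\beta(\alpha)$ by
\[ \Phi(\QQ'_\alpha)=\sum_\beta\Theta_\beta(\alpha)\otimes\fS_\beta, \]
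where $\beta$ runs over compositions. Their monomial coefficients are the structure constants that we want.

\begin{Lemma}\label{lem:prod}
Let $\gamma$ be a composition of length $r$. Then
\[ \fS_\gamma\QQ'_\alpha=\sum_{\delta\in\NN^r}\sum_\beta\langle h_{\delta_1}\cdots h_{\delta_r},\Theta_\beta(\alpha)\rangle\,\fS_{[\gamma+\delta,\beta]}. \]
Hence $\fS_\gamma\QQ'_\alpha$ is positive for all $\gamma$ if and only if every $\Theta_\beta(\alpha)$ is monomial positive.
\end{Lemma}

\begin{proof}
We have $\sum_mz^m\BB_m=\big(\sum_mz^mH_m\big)\Gamma(1/z)^{-1}$. For $F,G\in\Nsym$,
\[ \big(\Gamma(1/z)^{-1}F\big)\,G=\Gamma(1/z)^{-1}\big(F\cdot\Gamma(1/z)G\big). \]
Multiply on the left by $\sum_mz^mH_m$ and take the coefficient of $z^m$:
\begin{equation}\label{eq:BFG}
\BB_m(F)\,G=\sum_{i\geq0}\BB_{m+i}(F\cdot h_i^\perp G).
\end{equation}
Iterating gives $\fS_\gamma G=\sum_\delta\BB_{\gamma_1+\delta_1}\cdots\BB_{\gamma_r+\delta_r}(h_{\delta_1}\cdots h_{\delta_r})^\perp G$. Now use $f^\perp\QQ'_\alpha=\sum_\beta\langle f,\Theta_\beta(\alpha)\rangle\fS_\beta$.
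\end{proof}

We regard operators on $\sym$ as acting on the first factor of $\sym\otimes\Nsym$. Define
\[ \xi=\sum_{k\geq1}h_{k-1}^\perp\otimes\BB_k,\qquad D_m=J_m+\xi J_{m-1},\qquad D_\alpha=D_{\alpha_1}\cdots D_{\alpha_n}. \]
For $k\geq1$ the operator $\BB_k$ simply puts a part $k$ in front of the index of $\fS_\beta$.

\begin{Proposition}\label{prop:rec}
We have $\Phi\tB_m=D_m\Phi$. Thus $\Phi(\QQ'_\alpha)=D_\alpha(1\otimes1)$, and
\begin{equation}\label{eq:rec}
\Theta_{[k,\beta]}([m,\alpha])=J_m\Theta_{[k,\beta]}(\alpha)+h_{k-1}^\perp J_{m-1}\Theta_\beta(\alpha),\qquad \Theta_\emptyset(\alpha)=Q'_\alpha.
\end{equation}
\end{Proposition}

\begin{proof}
Since $\Phi$ is an algebra map, \eqref{eq:Phi} gives
\[ \Phi\tB_m=\sum_{k,j\geq0}(h_{m+k-j}a_k^\perp\otimes H_j)\Phi=\sum_{j\geq0}(J_{m-j}\otimes H_j)\Phi. \]
By \eqref{eq:BFG} with $F=1$, left multiplication by $H_j$ is $\sum_{k\geq j}\BB_kh_{k-j}^\perp$. Substitute this for $j\geq1$, and use \eqref{eq:Phi} to move $h_{k-j}^\perp$ to the first factor:
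\[ \Phi\tB_m=\Big(J_m+\sum_{k\geq1}\sum_{j=1}^kJ_{m-j}h_{k-j}^\perp\otimes\BB_k\Big)\Phi. \]
The inner sum is $h_{k-1}^\perp J_{m-1}$ by \eqref{eq:hJ}.
\end{proof}

\subsection{A statistic on immaculate tableaux}

\begin{Definition}\label{def:st}
Let $\nu\leq\kappa$ in $\NN^n$. Write $i\prec_\kappa j$ if $\kappa_i>\kappa_j$, or if $\kappa_i=\kappa_j$ and $i<j$. With $x_+=\max(x,0)$, put
\[ \dd(\kappa,\nu)=\sum_{i<j}\big(\min(\kappa_i,\kappa_j)-\max(\nu_i,\nu_j)\big)_+\;+\;\#\{(i,j): i\prec_\kappa j,\ \nu_i<\nu_j\}. \]
If $T$ is an immaculate tableau with entries at most $n$, let $\nu^r\in\NN^n$ be the content of its first $r$ rows, so that $\nu^0=0$. Define
\[ \st(T)=\sum_{r\geq1}\dd(\nu^r,\nu^{r-1}). \]
\end{Definition}

\begin{Example}
There are two immaculate tableaux of shape $[4,3]$ and content $[3,3,1]$:
\ytableausetup{centertableaux,boxsize=1.2em}
\[ S=\ytableaushort{1112,223}\qquad\qquad T=\ytableaushort{1113,222}\,. \]
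We find $\st(S)=\dd(310,000)+\dd(331,310)=1+0$ and $\st(T)=\dd(301,000)+\dd(331,301)=1+1$. The coefficient of $\fS_{43}$ in $\QQ'_{331}$ is indeed $q+q^2$.
\end{Example}

The property of $\dd$ that matters is immediate from the definition:
\begin{equation}\label{eq:tail}
\dd([m,\kappa],[m,\nu])=\dd(\kappa,\nu)\qquad\text{if all entries of $\kappa$ are at most $m$.}
\end{equation}

\begin{Lemma}\label{lem:branch}
For $\kappa\in\NN^n$ and $k\geq0$,
\[ h_k^\perp Q'_{\kappa^+}=\sum_{\substack{\nu\in\NN^n,\ \nu\leq\kappa\\ |\nu|=|\kappa|-k}}q^{\dd(\kappa,\nu)}\,Q'_{\nu^+}. \]
\end{Lemma}

\begin{proof}
After relabelling the coordinates in the order $\prec_\kappa$, we may assume that $\kappa$ is weakly decreasing. Then
\[ \dd(\kappa,\nu)=\sum_{s\geq1}\binom{b_s}{2}+\inv(\nu),\qquad b_s=\#\{i:\kappa_i\geq s\}-\#\{i:\nu_i\geq s\}. \]
We use induction on $n+|\kappa|$, the case $\kappa=0$ being clear. Write $\kappa=[m,\bar\kappa]$ with $m\geq1$. Suppose that $\bar\kappa$ has $a$ entries equal to $m$, and let $\kappa^-=\kappa-\epsilon_{a+1}$. By \eqref{eq:hJ} and \eqref{eq:sort},
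\[ h_k^\perp Q'_\kappa=J_mh_k^\perp Q'_{\bar\kappa}+q^ah_{k-1}^\perp Q'_{\kappa^-}. \]
By induction and \eqref{eq:tail}, the first summand accounts for the $\nu$ with $\nu_1=m$.

Suppose that $\nu_1<m$ and that $\nu$ has $p$ entries equal to $m$. Form $\nu^-$ by moving each of these one place to the left, keeping the other entries in their relative order. This is a bijection onto the tuples $\nu^-\leq\kappa^-$ of the same size. It lowers $\inv$ by $p$. Passing from $(\kappa,\nu)$ to $(\kappa^-,\nu^-)$ changes $b_m$ from $a+1-p$ to $a-p$ and fixes the other $b_s$. Therefore
\[ \dd(\kappa,\nu)-\dd(\kappa^-,\nu^-)=(a-p)+p=a, \]
and the second summand accounts for these $\nu$.
\end{proof}

Collecting the terms with the same $\nu^+$ gives the known formula for $Q'_\lambda(X+1)$ in \cite{Las}.

\subsection{The product rule}

Fix a partition $\lambda$ with $n$ parts. Let $U$ be an immaculate tableau of shape $\beta$ whose content is at most $\lambda$. For $0\leq r\leq\ell(\beta)$, let $\kappa^r(U)$ be $\lambda$ minus the content of rows $r+1,\dots,\ell(\beta)$ of $U$. Put
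\[ \st_\lambda(U)=\sum_{r=1}^{\ell(\beta)}\dd\big(\kappa^r(U),\kappa^{r-1}(U)\big). \]

\begin{Proposition}\label{prop:theta}
For a partition $\lambda$ and a composition $\beta$,
\[ \Theta_\beta(\lambda)=\sum_Uq^{\st_\lambda(U)}\,Q'_{\kappa^0(U)^+}, \]
where $U$ runs over the immaculate tableaux of shape $\beta$ and content at most $\lambda$.
\end{Proposition}

\begin{proof}
The statement is clear if $\lambda$ or $\beta$ is empty. Write $\lambda=[m,\bar\lambda]$ and $\beta=[k,\bar\beta]$. We use induction on $n$, with the letters $2,\dots,n$ for the tableaux attached to $\bar\lambda$.

By \eqref{eq:tail}, the tableaux $U$ with no letter $1$ contribute $J_m\Theta_\beta(\bar\lambda)$. Any other $U$ consists of a tableau $U'$ of shape $\bar\beta$ in the letters $2,\dots,n$, topped by an arbitrary row of length $k$ that contains a $1$. Fix $U'$, and let $\kappa$ be $\bar\lambda$ minus its content. By \eqref{eq:tail}, the rows of $U'$ contribute $\st_{\bar\lambda}(U')$ to $\st_\lambda(U)$. By Lemma \ref{lem:branch}, \eqref{eq:tail} and \eqref{eq:hJ}, the sum over the first row is
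\[ \sum_{\substack{\nu\leq[m,\kappa],\ \nu_1<m\\ |\nu|=m+|\kappa|-k}}q^{\dd([m,\kappa],\nu)}Q'_{\nu^+}
=h_k^\perp J_mQ'_{\kappa^+}-J_mh_k^\perp Q'_{\kappa^+}=h_{k-1}^\perp J_{m-1}Q'_{\kappa^+}. \]
So the tableaux containing a $1$ contribute $h_{k-1}^\perp J_{m-1}\Theta_{\bar\beta}(\bar\lambda)$. The total agrees with \eqref{eq:rec}.
\end{proof}

\begin{Theorem}\label{thm:product}
For every composition $\gamma$ and every partition $\lambda$,
\[ \fS_\gamma\QQ'_\lambda=\sum_Tq^{\st(T)}\,\fS_{\operatorname{shape}(T)}, \]
where $T$ runs over the immaculate tableaux of inner shape $\gamma$ and content $\lambda$. In particular, the conjectured formula \eqref{eq:conj} holds.
\end{Theorem}

\begin{proof}
Let $r=\ell(\gamma)$. By Lemma \ref{lem:prod}, the coefficient of $\fS_{[\gamma+\delta,\beta]}$ is the constant term of $h_{\delta_1}^\perp\cdots h_{\delta_r}^\perp\Theta_\beta(\lambda)$. Proposition \ref{prop:theta} expands $\Theta_\beta(\lambda)$ over the fillings of the rows below $\gamma$. Now apply Lemma \ref{lem:branch} with $k=\delta_r,\dots,\delta_1$ in turn. Each application chooses the content of the next row up from the unused letters, and adds the corresponding term of $\st$. These rows have no entry in the first column, so every choice is allowed. Taking the constant term keeps the fillings that use all of $\lambda$.
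\end{proof}

\begin{Example}
There are five tableaux of inner shape $[1]$ and content $[1,1]$, and they give
\[ \fS_1\QQ'_{11}=\fS_{111}+q\fS_{12}+(1+q)\fS_{21}+q\fS_3. \]
\end{Example}

\begin{Remark}
If $\lambda$ has one part then $\st$ vanishes, and we recover the right Pieri rule \cite[Theorem 3.5]{BBSSZ}. For weakly decreasing $\kappa$, we have $\dd(\kappa,\nu)=0$ exactly when $\nu$ is weakly decreasing and $\kappa/\nu$ is a horizontal strip. So $\st(T)=0$ exactly when the rows of $T$, read from right to left and from top to bottom, form a Yamanouchi word. Setting $q=0$ therefore recovers the Littlewood-Richardson rule of \cite[Theorem 7.3]{BBSSZ2}.
\end{Remark}

\section{Hall-Littlewood functions indexed by compositions}\label{sec:comp}

It was observed in \cite{BBSSZ} that $\QQ'_{113}$ is not positive. We now determine how far the positivity in Theorem \ref{thm:product} extends beyond partitions.

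\begin{Definition}
A composition is \emph{admissible} if it has no jump and no subsequence, consecutive or not, of the form $(c,c,c,c+1,c+1)$.
\end{Definition}

\begin{Theorem}\label{thm:class}
For a composition $\alpha$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\alpha$ is admissible.
\item[(b)] $\fS_\gamma\QQ'_\alpha$ is positive for every composition $\gamma$.
\item[(c)] $\QQ'_{[L^r,\alpha]}$ is positive for all $r\geq0$ and all $L\geq\max(\alpha)$.
\end{enumerate}
\end{Theorem}

The proof is completed in Section \ref{sec:proof}.

\subsection{Commutation relations}

Fix $c\geq1$ and abbreviate
\begin{gather*}
P=J_{c+1},\qquad Z=J_c,\qquad N=J_{c-1},\qquad M=N^2-qZJ_{c-2},\\
X=D_c=Z+\xi N,\qquad Y=D_{c+1}=P+\xi Z,\qquad C=XY-qYX.
\end{gather*}
The operator $M$ is one of the generalized vertex operators of Shimozono and Zabrocki \cite{SZ}.

\begin{Lemma}\label{lem:rel}
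We have $ZP=qPZ$, $NZ=qZN$, $MZ=qZM$ and $MP=q^2PM$. For $a\geq0$,
\begin{align}
NP^a&=q^aP^aN+q^{a-1}(q^a-1)P^{a-1}Z^2,\label{eq:NPa}\\
N^aP&=q^aPN^a+q^{a-1}(q^a-1)Z^2N^{a-1},\label{eq:NaP}\\
h_k^\perp P^a&=\sum_{i=0}^aq^{\binom i2}\qb aiP^{a-i}h_{k-i}^\perp Z^i.\label{eq:hPa}
\end{align}
Finally,
\begin{equation}\label{eq:C}
C=\eta M,\qquad\text{where}\quad\eta=\sum_{k\geq1,\ l\geq2}h_{k-1}^\perp h_{l-2}^\perp\otimes\BB_k\BB_l.
\end{equation}
\end{Lemma}

\begin{proof}
Relation \eqref{eq:jing} gives the first two identities, together with
\begin{gather*}
NP=qPN+(q-1)Z^2,\qquad J_{c-2}Z=qN^2-M,\\
J_{c-2}P=qPJ_{c-2}+(q^2-1)ZN.
\end{gather*}
Equations \eqref{eq:NPa}--\eqref{eq:hPa} follow by induction on $a$, using \eqref{eq:hJ} for the last. Next,
\begin{align*}
MZ&=q^2ZN^2-qZ(qN^2-M)=qZM,\\
MP&=q^2PN^2+q(q^2-1)Z^2N-qZ\big(qPJ_{c-2}+(q^2-1)ZN\big)=q^2PM.
\end{align*}

In $C$, the terms without $\xi$ add up to $ZP-qPZ=0$. By \eqref{eq:hJ}, $h_{k-1}^\perp J_{m-1}$ is the commutator $[h_k^\perp,J_m]$. So the terms with one $\xi$ add up to $\sum_k[h_k^\perp,ZP-qPZ]\otimes\BB_k=0$. In the terms with two factors $\xi$, the coefficient of $\BB_k\BB_l$ is $h_{k-1}^\perp$ times
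\[ Nh_{l-1}^\perp Z-qZh_{l-1}^\perp N=h_{l-1}^\perp(NZ-qZN)+h_{l-2}^\perp(qN^2-J_{c-2}Z)=h_{l-2}^\perp M.\qedhere \]
\end{proof}

The next lemma is a special case of the results of \cite{BMPS2}. We include its short derivation.

\begin{Lemma}\label{lem:cone}
The operators $Z$, $N$ and $M$ preserve $\KK_c$.
\end{Lemma}

\begin{proof}
We omit the superscript $(c)$. By \eqref{eq:kschur}, $Z\fs_\mu=\fs_{[c,\mu]}$. Since $N$ and $M$ commute with $Z$ up to a factor $q$, it suffices to apply them to $\fs_\mu$ when all parts of $\mu$ are less than $c$. If $\mu$ is empty, the results are $\fs_{[c-1]}$ and $\fs_{[c-1,c-1]}$, both of which mean $1$ when $c=1$. Otherwise let $g=\fs(\mu;\mu-\epsilon_1)$, which lies in $\KK_c$ by Theorem \ref{thm:BMPS}. A part $c-1$ in position $i$ contributes the single factor $1-qR_{i,i+1}$ to \eqref{eq:kschur}. Hence
\[ \fs_{[c-1,\mu]}=N\fs_\mu-qZg,\qquad \fs_{[c-1,c-1,\mu]}=M\fs_\mu-q(NZ-qZN)g=M\fs_\mu.\qedhere \]
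\end{proof}

\subsection{Positivity for admissible compositions}

Define the cones
\[ \VV_k=\sum_\beta\KK_k\otimes\fS_\beta,\qquad \VV=\VV_c,\qquad \VV^+=\sum_{a\geq0}P^a\VV. \]
By Theorem \ref{thm:BMPS} and Lemma \ref{lem:cone} for $c+1$, we have $\VV\subseteq\VV^+\subseteq\VV_{c+1}$. The operators $Z,N,M,\xi,\eta$ preserve $\VV$. By Lemma \ref{lem:rel}, the operators $P,Z,M,\xi,\eta$ preserve $\VV^+$. Consequently
\begin{equation}\label{eq:good}
\text{$X$ and $C$ preserve $\VV$,}\qquad\text{$Y$ and $C$ preserve $\VV^+$.}
\end{equation}
The difficulty is that the sign in \eqref{eq:NPa} appears when $X$ is applied to $\VV^+$. We will show that it cancels as long as this happens at most twice.

\begin{Lemma}\label{lem:binom}
For each $v\in\VV$ there are $u_0,u_1,\ldots\in\VV$ such that, for all $w\geq0$,
\[ CY^wv=\sum_{a+j=w}\qb wjq^{2a}P^au_j. \]
\end{Lemma}

\begin{proof}
For a sequence ${\bf u}=(u_j)$ in $\VV$ and $e\geq0$, put $S^e_w({\bf u})=\sum_{a+j=w}\qb wjq^{ea}P^au_j$. Then $ZS^e_w({\bf u})=S^{e+1}_w(Z{\bf u})$ and $MS^e_w({\bf u})=S^{e+2}_w(M{\bf u})$. By \eqref{eq:hPa} and the identity $\qb w{b+i}\qb{b+i}i=\qb wb\qb{w-b}i$,
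\[ h_k^\perp S^e_w({\bf u})=S^e_w({\bf u}'),\qquad u'_j=\sum_{i=0}^jq^{ei+\binom i2}\qb jih_{k-i}^\perp Z^iu_{j-i}. \]
Here $u'_j$ lies in $\VV$, is independent of $w$, and depends only on $u_0,\dots,u_j$. The same kind of formula therefore holds for $\xi$ and $\eta$.

In particular $\xi ZS^0_w({\bf v})=S^1_w({\bf v}')$, where $v'_j\in\VV$ depends only on $v_0,\dots,v_j$. Define $\bf v$ recursively by $v_0=v$ and $v_{j+1}=v'_j$. Since $\qb wj+q^{w+1-j}\qb w{j-1}=\qb{w+1}j$, we get $YS^0_w({\bf v})=S^0_{w+1}({\bf v})$. Thus $Y^wv=S^0_w({\bf v})$, and $CY^wv=\eta S^2_w(M{\bf v})$ has the required form.
\end{proof}

\begin{Lemma}\label{lem:two}
Every word in $X$ and $Y$ with at most two letters $X$ maps $\VV$ into $\VV^+$.
\end{Lemma}

\begin{proof}
From $XY=qYX+C$ we obtain
\begin{equation}\label{eq:XY}
XY^d=q^dY^dX+\sum_{i+w=d-1}q^iY^iCY^w.
\end{equation}
With \eqref{eq:good}, this settles the words with at most one $X$. It also shows that
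\begin{equation}\label{eq:XYplus}
XY^ix\in q^iY^iXx+\VV^+\qquad(x\in\VV^+).
\end{equation}
Hence it remains to treat $X^2Y^dv$ for $v\in\VV$. Multiply \eqref{eq:XY} on the left by $X$ and use \eqref{eq:XYplus}. Up to adding an element of $\VV^+$, the result is
\[ \sum_{i+w=d-1}q^{2i}Y^iXCY^wv=\sum_{p+j=d-1}q^{2p}\sum_{i+a=p}\qb{a+j}jY^iXP^au_j, \]
where we have used Lemma \ref{lem:binom}. Fix $p$ and $j$, and write $u=u_j$. We show that the inner sum lies in $\VV^+$.

By \eqref{eq:NPa},
\[ Y^iXP^au=q^aY^iP^aZu+q^aY^i\xi P^aNu+q^{a-1}(q^a-1)Y^i\xi P^{a-1}Z^2u. \]
The middle term lies in $\VV^+$. For $0\leq m<p$ let $x_m=Y^{p-1-m}\xi P^mZ^2u\in\VV^+$. The last term is zero if $a=0$, and is $q^{a-1}(q^a-1)x_{a-1}$ otherwise. For the first term, the telescoping identity $Y^i=P^i+\sum_{r+s=i-1}Y^r\xi ZP^s$ gives
\[ Y^iP^aZu=P^pZu+\sum_{m=a}^{p-1}q^mx_m. \]
The total coefficient of $x_m$ in the inner sum is therefore
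\begin{align*}
q^m\sum_{a=0}^mq^a\qb{a+j}j&+q^m(q^{m+1}-1)\qb{m+j+1}j\\
&=q^m\qb{m+j+1}{j+1}+q^m(q^{j+1}-1)\qb{m+j+1}{j+1}.
\end{align*}
This equals $q^{m+j+1}\qb{m+j+1}{j+1}$, which lies in $\NN[q]$.
\end{proof}

\begin{Proposition}\label{prop:pos}
If $\alpha$ is admissible and its parts are at most $k$, then every $\Theta_\beta(\alpha)$ lies in $\KK_k$. In particular it is Schur positive.
\end{Proposition}

\begin{proof}
We show by induction on $k$ that $D_\alpha(1\otimes1)\in\VV_k$. For $k=1$ this holds because $D_1$ preserves $\VV_1$. Let $k=c+1$. We may assume that $\alpha$ has a part $c+1$, since $\VV_c\subseteq\VV_{c+1}$. Write $\alpha=[\omega,\alpha']$, where $\omega$ ends with the last such part. By induction $D_{\alpha'}(1\otimes1)\in\VV$.

As $\alpha$ has no jump, $D_\omega$ is a word in $X$ and $Y$. Write it as $WX^eY$, where $W$ is empty or ends with $Y$. Admissibility implies that $W$ has at most two letters $X$. Now
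\[ X^eY=q^eYX^e+\sum_{i=0}^{e-1}q^iX^{e-1-i}CX^i, \]
so $X^eY\VV\subseteq Y\VV+\VV$ by \eqref{eq:good}. Lemma \ref{lem:two}, applied to $WY$ and to $W$, gives $D_\omega\VV\subseteq\VV^+\subseteq\VV_{c+1}$.
\end{proof}

\subsection{Negative coefficients}

We treat the two forbidden patterns in turn.

\begin{Proposition}\label{prop:jump}
If $[\alpha_2,\dots,\alpha_n]$ has a jump, then $\QQ'_\alpha$ is not positive.
\end{Proposition}

\begin{proof}
Choose a jump $2\leq i<j$ with $j-i$ minimal, and let $a=\alpha_i$. Put $\mu=[\alpha_i-1,\dots,\alpha_j-1]$ and $r=\ell(\mu)$. Then $\mu_1=a-1$ and $\mu_r\geq a+1$, and by minimality $\mu_l\geq a$ for all $l\geq2$. Let $\beta=[a+1,1^{r-1},\alpha_{j+1},\dots,\alpha_n]$. This has the same length as $[\alpha_i,\dots,\alpha_n]$, so only the second term of \eqref{eq:rec} contributes at each step. Since $h_{m-1}^\perp J_{m-1}1=1$ for $m\geq1$, we obtain
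\[ \Theta_\beta([\alpha_i,\dots,\alpha_n])=h_a^\perp Q'_\mu=\sum_{\delta\in\NN^r,\ |\delta|=a}Q'_{\mu-\delta}. \]
This function has degree $k=|\mu|-a$. For $g$ homogeneous of degree $e$, let $\ev(g)=g(1,0,0,\dots)=\langle h_e,g\rangle$. By the definition of $\tB_m$, the coefficient of $\fS_{[\alpha_1,\dots,\alpha_{i-2},\alpha_{i-1}+k,\beta]}$ in $\QQ'_\alpha$ is $q^k\ev(h_a^\perp Q'_\mu)$.

The identity $\sum_sa_sh_{e-s}=q^eh_e$ gives
\[ \ev(J_mg)=q^e\ev(g)\quad(m\geq0),\qquad \ev(J_{-1}g)=(q^e-1)\ev(g). \]
Write $n(\nu)=\sum_l(l-1)\nu_l$. If $\delta\neq a\epsilon_1$, then $\mu-\delta\geq0$ and $\ev(Q'_{\mu-\delta})=q^{n(\mu)-n(\delta)}$, where $n(\delta)\leq(r-1)a$. If $\delta=a\epsilon_1$, then $\ev(Q'_{\mu-\delta})=q^{n(\mu)}-q^{n(\mu)-e}$, where $e=\mu_2+\dots+\mu_r>(r-1)a$. So the term $-q^{n(\mu)-e}$ cannot cancel.
\end{proof}

\begin{Example}
For $\alpha=[1,1,3]$ we have $\mu=[0,2]$, $\beta=[2,1]$ and $k=1$. The proof gives the coefficient $q(q^2+q-1)$ of $\fS_{221}$ in $\QQ'_{113}$, as computed in \cite{BBSSZ}.
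\end{Example}

\begin{Proposition}\label{prop:five}
Suppose that $\alpha$ has no jump and has a subsequence $(c,c,c,c+1,c+1)$. Then there are a composition $\beta$, a partition $\nu$ and an integer $t$ such that $\Theta_\beta(\alpha)$ is divisible by $q^t$ and the coefficient of $q^t$ in $\langle h_\nu,\Theta_\beta(\alpha)\rangle$ is $-1$.
\end{Proposition}

\begin{proof}
Let $n=\ell(\alpha)$ and $I=\inv(\alpha)$. Since there is no jump, parts larger than $c+1$ precede every $c$, and parts smaller than $c$ follow every $c+1$.

\smallskip
\emph{Step 1: the choice of $\beta$.} Give the label $(u',w')$ to the inversion formed by the $u'$-th part $c$ from the left and the $(w'+1)$-st part $c+1$ from the right, when these two parts do form an inversion. The label $(3,1)$ occurs by hypothesis. Choose a label $(u,w)\geq(3,1)$ that is maximal in the entrywise order. Its two parts are adjacent, since a part between them would be $c$ or $c+1$ and would produce a larger label. Call their positions $p$ and $p+1$, and set
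\[ \beta=[1^{p-1},2,1^{n-p-2}],\qquad E_0=-u-2w+1. \]
We will prove the statement with $t=I+E_0$.

\smallskip
\emph{Step 2: sorting $\alpha$.} Sort $\alpha$ by $I$ swaps of adjacent parts $d,d+1$. If the swap made after $s$ earlier swaps acts on $[\pi,d,d+1,\sigma]$, then
\[ D_\alpha=q^ID_{\alpha^+}+\sum_{s=0}^{I-1}q^sD_\pi\,(D_dD_{d+1}-qD_{d+1}D_d)\,D_\sigma. \]
The first term contributes a multiple of $q^I$ to $\Theta_\beta(\alpha)$, and can be ignored because $E_0<0$. By \eqref{eq:C}, the middle factor of any other term creates two consecutive parts, of which the second is at least $2$. To produce $\beta$, these parts must be $1,2$. Then $D_\pi$ must create $p-2$ parts $1$, and $D_\sigma$ must create $n-p-2$ parts $1$. In particular $p-2\leq\ell(\pi)\leq p$.

Such a swap has $d=c$. Indeed, $\alpha$ has two parts $c$ before position $p$ and a part $c+1$ after position $p+1$. So the parts larger than $c+1$ lie in positions at most $p-3$, and the parts smaller than $c$ lie in positions at least $p+3$. Both statements remain true during the sorting.

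Consider the swap that removes the inversion $(u',w')$. Then $\pi$ consists of $u'-1$ parts $c$ and all but $w'+1$ of the larger parts, while $\sigma$ has $w'$ parts $c+1$ and no larger part. Counting inversions gives $s+\inv(\pi)+\inv(\sigma)=I-u'(w'+1)$. When only parts $1$ are created, \eqref{eq:C} lets us replace $D_\pi$ by $q^{\inv(\pi)}D_{\pi^+}$, and likewise for $\sigma$. So this swap contributes
\begin{equation}\label{eq:swap}
q^{I-u'(w'+1)}\sum_{F,G}J_{\pi^+-{\bf1}+\epsilon_F}\;M\;J_{\sigma^+-{\bf1}+\epsilon_G}\,1
\end{equation}
to $\Theta_\beta(\alpha)$. Here $\bf1$ is a vector of ones, $F$ and $G$ are the sets of positions of $\pi^+$ and $\sigma^+$ that create no part, and $\epsilon_F,\epsilon_G$ are their indicator vectors. Their sizes are
\[ |F|=1+(u'-w')-(u-w),\qquad |G|=2-|F|. \]

\smallskip
\emph{Step 3: the order of each term.} Let $f$ be the number of positions in $F$ holding a part $c$. Let $j$ and $g$ be the numbers of positions in $G$ holding a part $c+1$ and a part $c$. The two subscripts in \eqref{eq:swap} have no jump. Sorting them by \eqref{eq:sort} costs a power of $q$, which is trivial only if they are already sorted. The $(F,G)$ summand then becomes
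\[ J_\rho N^kMP^jZ^zJ_\tau1=q^{2j+z}J_\rho\,N^kP^jZ^z\,MJ_\tau1. \]
Here $k=u'-1-f\geq0$ and $z=w'+g-j\geq0$. The tuples $\rho$ and $\tau$ are weakly decreasing, the entries of $\rho$ are at least $c$, and those of $\tau$ lie between $0$ and $c-1$.

We have $N^kZ^z=q^{kz}Z^zN^k$, and \eqref{eq:NaP} gives
\begin{equation}\label{eq:NPZ}
N^kPZ^z=q^{k(z+1)}PZ^zN^k+q^{(k-1)(z+1)}(q^k-1)Z^{z+2}N^{k-1}.
\end{equation}
One more use of \eqref{eq:NaP} shows that $N^kP^2Z^z$ has order at least $(k-1)+(k-2)(z+1)$ in $q$. In all three cases, $N^kP^jZ^z$ has order at least $(k-j)(z+j)+\binom j2$. Adding the exponents, the $(F,G)$ term of \eqref{eq:swap} has order at least $I+E$, where
\[ E=-u'-(f+j)w'+\binom{j+1}2+g(u'-f-j). \]
The last summand is non-negative, because $u'-f\geq1$ and because $g>0$ forces $j\leq1$. We compare $E$ with $E_0$, using the maximality of $(u,w)$.
\begin{itemize}
\item If $|F|=2$, then $u'\leq u$, $w'\leq w-1$ and $j=0$. So $E\geq-u-2(w-1)>E_0$.
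\item If $|F|=0$, then $u'\leq u-1$, $w'\leq w$ and $f=0$. So $E\geq-u+1-jw+\binom{j+1}2>E_0$.
\item If $|F|=1$, then $u'\leq u$ and $w'\leq w$. For $j=1$ we get $E=-u'-(f+1)w'+1\geq E_0$. For $j=0$ we get $E\geq-u-w\geq E_0$. Equality $E=E_0$ requires $(u',w')=(u,w)$, $f=1$ and $g=0$, and for $j=0$ it also requires $w=1$.
\end{itemize}
Thus $q^t$ divides $\Theta_\beta(\alpha)$.

\smallskip
\emph{Step 4: the coefficient of $q^t$.} A term contributes only if $E=E_0$ and both subscripts are already sorted. Then $F$ is the position of the first part $c$ in $\pi^+$. So $\rho$ is the same for all these terms, and $k=u-2\geq1$. At $q=0$ we have $M=N^2$ and $J_\mu1=s_\mu$.

There is exactly one such term with $j=1$, namely $G=\{1\}$. By \eqref{eq:NPZ} it contributes $-s_\nu$, where
\[ \nu=[\rho,c^{w+1},(c-1)^{u-1},\tau]. \]
A term with $j=0$ contributes a Schur function indexed by a partition $[\rho,c,(c-1)^u,\tau']$. This partition is lexicographically smaller than $\nu$, so its Schur function is orthogonal to $h_\nu$. The coefficient of $q^t$ in $\langle h_\nu,\Theta_\beta(\alpha)\rangle$ is therefore $-1$.
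\end{proof}

\begin{Example}
For $\alpha=[1,1,1,2,2]$ we have $I=6$, $(u,w)=(3,1)$, $\beta=[1,1,2]$, $\nu=[1,1,1]$ and $t=2$. So the coefficient of $\fS_{222112}$ in $\fS_{111}\QQ'_{11122}$ has lowest term $-q^2$. In $\sym$, by contrast, $Q'_{11122}=q^6Q'_{22111}$.
\end{Example}

\subsection{The classification}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
If $\alpha$ is admissible, then (b) follows from Proposition \ref{prop:pos} and Lemma \ref{lem:prod}. The composition $[L^r,\alpha]$ is also admissible, so (c) follows from (b) for this composition with $\gamma$ empty.

Suppose that $\alpha$ has a jump. By Proposition \ref{prop:jump}, $\QQ'_{[L,\alpha]}$ is not positive, so (c) fails. Since
\begin{equation}\label{eq:first}
\QQ'_{[m,\alpha]}=\sum_{k\geq0}\sum_\beta q^k\langle h_k,\Theta_\beta(\alpha)\rangle\,\fS_{[m+k,\beta]}\qquad(m\geq1),
\end{equation}
some $\Theta_\beta(\alpha)$ is not monomial positive, and (b) fails by Lemma \ref{lem:prod}.

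Finally, suppose that $\alpha$ has no jump but is not admissible. Take $\beta$, $\nu$ and $t$ from Proposition \ref{prop:five}. Then (b) fails by Lemma \ref{lem:prod}. For (c), let $r=\ell(\nu)$ and $L>|\nu|+\max(\alpha)$. If $f\in\sym$ is homogeneous of degree less than $L$, then \eqref{eq:fB} writes $f^\perp\tB_L$ as a sum of operators $\BB_mg_m^\perp$ with $m\geq1$ and $g_m\in\sym$. For $d\geq0$,
\[ g_{L+d}=q^d\sum_{j\geq0}q^jh_{d+j}\,h_j^\perp f. \]
This is homogeneous of degree $d+\deg f$, and it is congruent to $q^dh_df$ modulo $q^{d+1}$. Start from $f=1$ and apply this with $d=\nu_1,\dots,\nu_r$ in turn. We find that the coefficient of $\fS_{[L+\nu_1,\dots,L+\nu_r,\beta]}$ in $\QQ'_{[L^r,\alpha]}$ is $q^{|\nu|}\langle h_\nu+qg,\Theta_\beta(\alpha)\rangle$ for some $g\in\sym$. Its lowest term is $-q^{|\nu|+t}$, so (c) fails.
\end{proof}

\begin{Corollary}\label{cor:single}
Let $\alpha$ be a composition and $\bar\alpha=[\alpha_2,\dots,\alpha_n]$. If $\bar\alpha$ is admissible, then $\QQ'_\alpha$ is positive. If $\bar\alpha$ has a jump, then $\QQ'_\alpha$ is not positive. In particular, when $n\leq5$, the function $\QQ'_\alpha$ is positive if and only if $\alpha_j\leq\alpha_i+1$ for all $2\leq i<j\leq n$.
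\end{Corollary}

\begin{proof}
Combine \eqref{eq:first} with Propositions \ref{prop:pos} and \ref{prop:jump}.
\end{proof}

\begin{Remark}
We do not decide the positivity of an individual $\QQ'_\alpha$ when $\bar\alpha$ has no jump but contains $(c,c,c,c+1,c+1)$. Theorem \ref{thm:class} shows that infinitely many of these functions are not positive. We also do not give a tableau formula for $\fS_\gamma\QQ'_\alpha$ when $\alpha$ is admissible but not a partition.
\end{Remark}

\subsection{Products of immaculate functions}

At $q=0$, identity \eqref{eq:C} gives positivity for a still larger class of compositions.

\begin{Proposition}\label{prop:q0}
If $\alpha_{i+1}\leq\alpha_i+1$ for all $i$, then $\fS_\gamma\fS_\alpha$ is positive for every composition $\gamma$.
\end{Proposition}

\begin{proof}
Set $q=0$, and let $\mathcal S_m$ be the $\NN$-span of the $s_\mu\otimes\fS_\beta$ with $\mu$ a partition and $\mu_1\leq m$. The operators $\xi$ and $\eta$ preserve $\mathcal S_m$. Since $s_{[m-1,\mu]}=0$ when $\mu_1=m$, the operator $D_m$ preserves $\mathcal S_m$. Since $s_{[m-1,m-1,\mu]}=0$ when $\mu_1\in\{m,m+1\}$, the operator $D_mD_{m+1}=\eta J_{m-1}^2$ maps $\mathcal S_{m+1}$ into $\mathcal S_{m-1}$.

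Read $\alpha$ from right to left, cutting off a pair $(m,m+1)$ when possible and a single part otherwise. The part to the left of a single part $m$ is at least $m$. The part to the left of a pair $(m,m+1)$ is at least $m-1$. So, in the computation of $D_\alpha(1\otimes1)$, a piece with last part $m'$ is always applied to an element of $\mathcal S_{m'}$. Every $\Theta_\beta(\alpha)$ is therefore Schur positive at $q=0$, and Lemma \ref{lem:prod} applies.
\end{proof}

\section*{Appendix: The statistic for $n=4$}

We list the immaculate tableaux with four cells and partition content, with rows separated by slashes. The values of $\st$ agree with the matrix $M(\QQ',\fS)$ in the appendix of \cite{BBSSZ}.

\begin{center}\small
\begin{tabular}{c|l|l|l|l|l}
$\st$ & $[1,1,1,1]$ & $[2,1,1]$ & $[2,2]$ & $[3,1]$ & $[4]$\\ \hline
0 & 1/2/3/4 & 11/2/3 & 11/22 & 111/2 & 1111\\
1 & 1/2/34,\ \ 1/23/4,\ \ 12/3/4 & 11/23,\ \ 112/3 & 112/2 & 1112 & \\
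2 & 1/24/3,\ \ 13/2/4,\ \ 12/34 & 113/2 & 1122 & & \\
3 & 1/234,\ \ 14/2/3,\ \ 13/24,\ \ 123/4 & 1123 & & & \\
4 & 14/23,\ \ 124/3 & & & & \\
5 & 134/2 & & & & \\
6 & 1234 & & & &
\end{tabular}
\end{center}

\end{document}
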